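# Deciding Correctness, Completeness and Termination of Normal Programs

Claude

*Autonomous unpublished manuscript*

## Abstract

Total correctness of a logic program with negation consists of correctness, completeness and clean termination. Declarative proof methods give sufficient conditions for these properties, and need an inductive specification or a level mapping from the user. We show that all three properties are decidable for a class of normal programs with function symbols, which we call tame. The class allows recursion through negation, local variables, arbitrary terms in clause bodies and infinite derivations. Only the clauses involved in recursion are restricted, by a condition on the variables of their heads.

The main result is that the whole first-order theory of the 3-valued completion of a tame program, with equality, is decidable. When all clauses satisfy the restriction, deciding queries is EXPTIME-complete. Termination is reduced to the main result by a declarative criterion for left termination without floundering, which is exact for arbitrary normal programs.

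The restriction is sharp. Among the classes of programs defined by the shape of clause heads, we determine exactly those for which the problems are decidable. For the 2-valued completion, even the simplest heads lead to undecidability.

## 1 Introduction

This paper is about deciding whether a normal logic program does what its specification says. Following Drabent and Miłkowska (2005), we split the question into three. A program is *correct* if it produces only results that the specification allows. It is *complete* if it produces all the results that the specification requires. It *terminates cleanly* if its computations are finite and do not flounder. The meaning of a program is given by the 3-valued consequences of its completion (Kunen 1987), the standard semantics of negation as finite failure.

Drabent and Miłkowska give declarative proof methods for the first two properties. Their correctness method needs an inductive specification, and for some correct programs no Herbrand one exists. Their completeness method applies only to queries that terminate, so termination has to be proved by other means. We ask for which programs both limitations disappear and verification becomes mechanical.

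For definite programs a large decidable class is known, the class $\mathcal H_1$ of Nielson et al. (2002). Much less is known about negation as failure. The completion semantics is decidable for programs without recursion (Kunen 1987), and for programs whose predicate and function symbols are at most unary (Haykazyan 2015). Finite failure has also been analysed for a subclass of definite programs (Podelski et al. 1999). We know of no decision procedure that allows both recursion through negation and a binary function symbol, such as the list constructor, in general clause bodies.

We call a normal clause *separated* if it satisfies the syntactic condition of $\mathcal H_1$. A program is *tame* if the clauses involved in recursion are separated. Our results are the following.

1. For a tame program $P$ and any first-order formula $F$, it is decidable whether $comp(P)\models_3 F$ (Theorem 3.10). For separated programs and ordinary queries the problem is EXPTIME-complete (Corollary 3.8).
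2. For tame programs and approximate specifications, correctness is decidable. So is completeness, for a given query or for all ground queries (Theorem 4.2). No termination assumption is needed.
3. For every normal program, clean termination under the Prolog selection rule is a 3-valued consequence of a transformed program (Theorem 4.3). Hence it is decidable for tame programs (Theorem 4.4).
4. Every shape of head that does not guarantee separation makes all these problems undecidable (Theorem 5.1). The 2-valued completion is undecidable already for separated programs (Proposition 5.3).

The class has real limits. It does not contain APPEND, and by item 4 no decidable class defined by the shape of heads does.

Section 3 treats the completion semantics, and Section 4 applies the results to total correctness. Section 5 contains the undecidability results. Related work is discussed in Section 6.

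## 2 Preliminaries

For basic notions see (Doets 1994). Like Kunen, we use a countable language with infinitely many function symbols of each arity. Programs are finite and, unless stated otherwise, normal. A query is a sequence of literals. A variable of a clause is *local* if it does not occur in the head.

The truth values are $\mathbf t,\mathbf f,\mathbf u$. The symbol $\le$ denotes the information ordering, in which $\mathbf u\le\mathbf t$ and $\mathbf u\le\mathbf f$. It is extended pointwise to tuples, functions and interpretations. Formulae are built with $\neg,\wedge,\vee,\exists,\forall$ and evaluated in the strong Kleene logic, so their values are monotone in the interpretation. Equality is 2-valued.

A 3-valued model of $comp(P)$ is an algebra satisfying the Clark equality theory CET, together with a fixpoint over it of the operator $\Phi_P$ of Fitting (1985). We write $comp(P)\models_3F$ if $F$ is true in all such models under all valuations. We use Kunen's theorem: for a closed $F$, $comp(P)\models_3F$ iff $F$ is true in $\Phi_P{\uparrow}n$ over the Herbrand algebra for some finite $n$.

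It is convenient to work in a single algebra. Let $\mathcal M$ be an ultrapower of the Herbrand algebra by a non-principal ultrafilter on the natural numbers. It is an elementary extension of the Herbrand algebra. It is also $\aleph_1$-saturated: a countable set of formulae with parameters is satisfiable in $\mathcal M$ whenever its finite subsets are (Chang and Keisler 1990). Let $I_P^n$ be $\Phi_P{\uparrow}n$ over $\mathcal M$, and let $I_P$ be the limit of these interpretations. The next lemma is essentially from (Kunen 1987).

*Lemma 2.1*

1. A closed formula true in $I_P$ is true in some $I_P^n$.
2. $I_P$ is the least fixpoint of $\Phi_P$ over $\mathcal M$.
3. $comp(P)\models_3F$ iff $F$ is true in $I_P$ under every valuation.

*Proof*
For each formula $G$ and each $n$, the valuations making $G$ true (false) in $\Phi_P{\uparrow}n$ are defined by a formula about equality alone. This formula is the same in every algebra.

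We show by induction on $G$ that if $G$ is true (false) in $I_P$ under a valuation, then it is so in some $I^n_P$. Only a true $\forall x\,G$ and a false $\exists x\,G$ need an argument. In these cases $\mathcal M$ is the union of an increasing sequence of definable sets, and by saturation it equals one of them. This gives 1. Applied to the right-hand sides of the completed definitions, it gives 2.

By 2, $I_P$ is a model of $comp(P)$, which gives one direction of 3. Conversely, a closed formula true in $I^n_P$ is true in $\Phi_P{\uparrow}n$ over the Herbrand algebra, so Kunen's theorem applies. □

Throughout, $\Sigma$ is a finite set of function symbols. It contains a constant and all the function symbols of the programs and formulae under consideration. An element of an algebra is **foreign** if it is not of the form $f(\vec m)$ with $f\in\Sigma$.

A **$\Sigma$-tree** is a finite or infinite term over $\Sigma$ and an extra constant $\circ$. The **unfolding** of $m\in\mathcal M$ is the following $\Sigma$-tree. If $m$ is foreign, it is $\circ$. If $m=f(m_1,\dots,m_k)$ with $f\in\Sigma$, it has the root $f$, and its subtrees are the unfoldings of the $m_i$.

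*Lemma 2.2*
Every $\Sigma$-tree $w$ is the unfolding of an element of $\mathcal M$. If $w$ is not a ground $\Sigma$-term, it is the unfolding of infinitely many elements.

*Proof*
Only the second claim needs a proof. For each $d$, a first-order formula says that the unfolding of $x$ agrees with $w$ above depth $d$. This formula has infinitely many solutions, since $w$ has a node at depth $d$ or a leaf $\circ$, and any foreign constant can be put there. By saturation all these formulae have a common solution outside any given finite set. □

## 3 Reasoning about the Completion Semantics

We first define the classes of programs. Then we show that the semantics of a separated program has a finite description. Finally we use this description to decide arbitrary formulae.

### 3.1 Separated and tame programs

Consider the least equivalence relation on the variables of a clause that relates any two variables occurring in one body literal. Equivalent variables are called *linked*. Two variables of an atom are *siblings* if both are arguments of the same occurrence of a function or predicate symbol.

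*Definition 3.1*
A clause is **separated** if no variable occurs twice in its head, and any two distinct linked variables of the head are siblings. A program is separated if all its clauses are.

The **core** of a program consists of the clauses for the recursive predicates and for all the predicates on which these depend, directly or not. A program is **tame** if its core is separated.

*Example 3.2*
The following program is separated.

$$\begin{aligned}&p(f(X,Y))\leftarrow q(g(Y,Z),X),\ \neg p(f(Z,g(X,X)))\\&q([X|L],s(N))\leftarrow p(f(X,L)),\ \neg q([N],N)\end{aligned}$$

It remains tame, though not separated, when we add the clauses

$$same(X,X)\leftarrow\qquad\qquad r(X)\leftarrow p(X),\ p(Y),\ \neg same(X,Y).$$

Every program without recursion is tame. Every program with only unary predicate symbols and at most unary function symbols is separated. The game program of (Drabent and Miłkowska 2005, Example 4.18) becomes separated when $move$ is unfolded.

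*Definition 3.3*
A program is **flat** if its predicates are divided into *main* predicates and *tests*, so that:

- each clause for a main predicate $r$ has a head $r(\vec X)$;
- each test $q$ is unary and has exactly one clause, of the form $q(f(\vec X))\leftarrow r(\vec X)$ with $r$ main.

In both cases $\vec X$ is a tuple of distinct variables.

*Lemma 3.4*
A separated program $P$ can be transformed in polynomial time into a flat program $P^\flat$ such that $I_{P^\flat}$ and $I_P$ agree on the predicates of $P$.

*Proof*
Declare the predicates of $P$ main. Suppose that a clause $r(t_1,\dots,t_k)\leftarrow B$ for a main predicate has an argument $t_j=f(s_1,\dots,s_l)$. Let $B_1$ consist of the literals of $B$ containing a variable linked to a variable of $t_j$, and let $B_2$ be the rest.

A variable of $t_j$ has no sibling outside $t_j$. So $t_j$ and $B_1$ share no variable with $B_2$ or with the other $t_i$. Replace the clause by

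$$r(t_1,\dots,t_{j-1},Y,t_{j+1},\dots,t_k)\leftarrow q(Y),B_2\qquad q(f(\vec X))\leftarrow r'(\vec X)\qquad r'(s_1,\dots,s_l)\leftarrow B_1$$

where $Y$ is a new variable, $q$ a new test and $r'$ a new main predicate. The new clauses are separated, and the heads for main predicates have lost one occurrence of a function symbol.

Unfolding $q(Y)$ gives back the original clause, because $\exists$ distributes over a conjunction of formulae with disjoint variables. So the fixpoints of the new operator are the fixpoints of the old one, extended by evaluating the definitions of $r'$ and $q$. This extension is monotone, hence the least fixpoints correspond. We repeat the step until the program is flat. □

### 3.2 A finite description of the semantics

Fix a flat program $P$. A **type** is an assignment of truth values to its tests. Let $\bot$ be the type with all values $\mathbf u$, and $\mathbf 0$ the type with all values $\mathbf f$. A **table** $T$ assigns to each $k$-ary main predicate $r$ a monotone function $T_r$ from $k$-tuples of types to truth values.

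A table determines a monotone operation $\delta^T_f$ on types for each $f\in\Sigma$. The value of $\delta_f^T(\vec\tau)$ at a test $q$ is $T_r(\vec\tau)$ if the clause for $q$ is $q(f(\vec X))\leftarrow r(\vec X)$. Otherwise it is $\mathbf f$.

Let $\alpha$ assign types to the variables of a clause. Then each term of the clause has a type, computed by the operations $\delta^T_f$. Each body atom has a truth value, read from $T$ for a main predicate and from the type of the argument for a test. We write $[\![B]\!]_{T,\alpha}$ for the resulting value of the body $B$. It is monotone in $T$ and in $\alpha$.

Local variables are treated differently for success and for failure. One witness suffices for success, and it can be taken finite. Finite failure has to cover the infinite trees as well. So we use two sets of types:

- $\mathit{Fin}(T)$ is the least set containing $\mathbf 0$ and closed under the operations $\delta^T_f$.
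- $\mathit{Inf}(T)$ is the greatest set $G$ such that each $\gamma\in G$ is $\mathbf 0$, or satisfies $\gamma\ge\delta^T_f(\vec\gamma)$ for some $f\in\Sigma$ and some tuple $\vec\gamma$ from $G$.

Notice that $\mathit{Fin}(T)\subseteq\mathit{Inf}(T)$.

*Definition 3.5*
The table $\Psi(T)$ is defined as follows. Given $r$ and $\vec\tau$, consider the clauses $r(\vec X)\leftarrow B$ and the assignments $\alpha$ with $\alpha(\vec X)=\vec\tau$. The value $\Psi(T)_r(\vec\tau)$ is

- $\mathbf t$, if $[\![B]\!]_{T,\alpha}=\mathbf t$ for some clause and some $\alpha$ mapping the local variables into $\mathit{Fin}(T)$;
- $\mathbf f$, if $[\![B]\!]_{T,\alpha}=\mathbf f$ for every clause and every $\alpha$ mapping the local variables into $\mathit{Inf}(T)$;
- $\mathbf u$ otherwise.

The first two cases exclude each other, and $\Psi(T)_r$ is monotone. If $T\le T'$, then each member of $\mathit{Fin}(T)$ is below a member of $\mathit{Fin}(T')$, and $\mathit{Inf}(T')\subseteq\mathit{Inf}(T)$. Hence $\Psi$ is monotone.

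Let $T^0$ be the table with all entries $\mathbf u$, and let $T^{i+1}=\Psi(T^i)$. There are finitely many tables, so the sequence reaches a fixpoint $T^*$. We write $\delta_f$ for $\delta_f^{T^*}$.

Now we assign types to $\Sigma$-trees. Let

$$h_0(w)=\bot,\qquad h_{d+1}(\circ)=\mathbf 0,\qquad h_{d+1}(f(\vec w))=\delta_f(h_d(\vec w)).$$

The sequence $h_d(w)$ is non-decreasing. Let $h(w)$ be its final value. Then $h(\circ)=\mathbf 0$ and $h(f(\vec w))=\delta_f(h(\vec w))$.

Call a labelling of the nodes of $w$ by types *admissible* if each leaf $\circ$ has the label $\mathbf 0$, and each node $f$ has a label $\ge\delta_f(\vec\tau)$, where $\vec\tau$ are the labels of its children. By induction on $d$, $h$ is the least admissible labelling. For $m\in\mathcal M$, let $h(m)$ be the type of the unfolding of $m$.

*Theorem 3.6 (Finite description)*
Let $P$ be flat. For each test $q$, each main predicate $r$ and all $m,\vec m$ from $\mathcal M$,

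$$I_P(q(m))=h(m)(q),\qquad I_P(r(\vec m))=T^*_r(h(\vec m)).$$

*Proof*
Let $J$ be the interpretation defined by the right-hand sides. We first show that $J$ is a fixpoint of $\Phi_P$, using four facts.

(a) Each member of $\mathit{Fin}(T^*)$ is $h(m)$ for a ground term $m$. This is immediate.

(b) Each $h(m)$ is below a member of $\mathit{Fin}(T^*)$. Indeed, this holds for each $h_d(w)$, by induction on $d$.

(c) Each $h(m)$ is in $\mathit{Inf}(T^*)$, since the set of values of $h$ satisfies the defining condition.

(d) Each $\gamma\in\mathit{Inf}(T^*)$ is above some $h(m)$. Indeed, by applying the defining condition repeatedly we obtain a $\Sigma$-tree $w$ with an admissible labelling whose root label is $\gamma$. So $h(w)\le\gamma$, and $w$ is an unfolding by Lemma 2.2.

For tests, $\Phi_P(J)$ agrees with $J$ by the equations for $h$. Consider an atom $r(\vec m)$. The value in $J$ of a clause body $B$ under a valuation $\nu$ is $[\![B]\!]_{T^*,h\circ\nu}$.

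By (a) and (b), some valuation of the local variables makes $B$ true iff some assignment into $\mathit{Fin}(T^*)$ does. By (c) and (d), all valuations of the local variables make $B$ false iff all assignments into $\mathit{Inf}(T^*)$ do. Hence

$$\Phi_P(J)(r(\vec m))=\Psi(T^*)_r(h(\vec m))=J(r(\vec m)).$$

So $J$ is a fixpoint and $I_P\le J$.

For the converse, let $g(m)$ be the type that maps each test $q$ to $I_P(q(m))$. Then $g(m)=\mathbf 0$ for foreign $m$. We show by induction on $i$ that

$$T^i_r(g(\vec m))\le I_P(r(\vec m))\quad\text{for all } r,\vec m.\tag{1}$$

The case $i=0$ is trivial. Assume (1) for $i$. As $I_P$ is a fixpoint,

$$\delta^{T^i}_f(g(\vec m))\le g(f(\vec m)).\tag{2}$$

From (1) and (2) we obtain three facts:

- each member of $\mathit{Fin}(T^i)$ is below some $g(m)$;
- each $g(m)$ is in $\mathit{Inf}(T^i)$;
- $[\![B]\!]_{T^i,g\circ\nu}$ is below the value of $B$ in $I_P$ under $\nu$.

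If $T^{i+1}_r(g(\vec m))=\mathbf t$, the first and third facts give a valuation under which a body for $r(\vec m)$ is true in $I_P$. If $T^{i+1}_r(g(\vec m))=\mathbf f$, the second and third show that all these bodies are false under all valuations. This proves (1) for $i+1$.

Thus (1) and (2) hold for $T^*$. By (2), $g$ gives an admissible labelling of each unfolding, so $h\le g$. Together with (1) this gives $J\le I_P$. □

*Example 3.7*
Consider the program

$$p(f(X))\leftarrow p(X)\qquad\qquad a\leftarrow p(X)$$

for which the correctness method of Drabent and Miłkowska is incomplete (their Example 4.9). Its flat form has one test, so types are truth values. We obtain $T^*_p(\tau)=\tau$ and $\delta_f(\tau)=\tau$. Hence $\mathit{Fin}(T^*)=\{\mathbf f\}$, while $\mathit{Inf}(T^*)$ contains all three types.

So every ground atom $p(t)$ is false, but $a$ is undefined. The type $\mathbf u$ that prevents $a$ from failing is that of the infinite tree $f(f(\cdots))$.

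*Corollary 3.8*
Given a separated program $P$ and a query $Q$, each of the problems $comp(P)\models_3Q$ and $comp(P)\models_3\neg Q$ is EXPTIME-complete.

*Proof*
Add a clause $a\leftarrow Q$, and a clause $b\leftarrow\overline L$ for each literal $L$ of $Q$. Here $a,b$ are new and $\overline L$ is the complement of $L$. The program remains separated. Now $\neg Q$ is a consequence iff $a$ is false, and $Q$ is a consequence iff $b$ is false.

Make the program flat, and let $n$ be its size. There are at most $3^n$ types. So a table has $2^{O(n^2)}$ entries, and $\Psi$ is computed in time $2^{O(n^2)}$. Each iteration before the fixpoint defines a new entry. Thus $T^*$ is computed in exponential time.

For hardness, recall that deciding whether a ground atom follows from a Datalog program is EXPTIME-complete (Dantsin et al. 2001). Replace each head $p(t_1,\dots,t_k)$ by $p(X_1,\dots,X_k)$, with new variables, and add the atoms $eq(X_i,t_i)$ to the body. Define $eq$ by the facts $eq(c,c)$ for the constants $c$ of the program and the atom. The result is separated, and the atom follows from it iff it follows from the original program. For the second problem, take the negated atom as the query. □

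### 3.3 The first-order theory

Types do not determine equality, so Theorem 3.6 alone does not decide formulae with equality. Nor does it cover the clauses outside the core. We now deal with both.

Let $P$ be flat. Let $\mathcal M_h$ be $\mathcal M$ with the operations from $\Sigma$ and with a unary relation $U_\tau=\{\,m\mid h(m)=\tau\,\}$ for each type $\tau$. By Lemma 2.2, each finite $U_\tau$ consists of ground $\Sigma$-terms. So $\mathcal M_h$ is a model of the following theory $\mathit{Th}$.

- (T1) CET for $\Sigma$ holds, and there are infinitely many foreign elements.
- (T2) The sets $U_\tau$ partition the domain. Foreign elements are in $U_{\mathbf 0}$. Each $f\in\Sigma$ maps $U_{\tau_1}\times\dots\times U_{\tau_k}$ into $U_{\delta_f(\vec\tau)}$.
- (T3) If $U_\tau$ is infinite in $\mathcal M_h$, it is infinite. Otherwise it consists of exactly the same ground $\Sigma$-terms as in $\mathcal M_h$.

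These axioms can be listed effectively. By Lemma 2.2, $U_\tau$ is infinite iff infinitely many ground $\Sigma$-terms have the type $\tau$, or some other $\Sigma$-tree has this type. The first condition is a finiteness question for a finite tree automaton, and in the finite case the terms can be listed. The second is expressible in the monadic second-order logic of trees, as $h$ is the least admissible labelling. So it is decidable (Rabin 1969).

A substructure of a model of $\mathit{Th}$ is called **closed** if, whenever it contains $f(\vec m)$ with $f\in\Sigma$, it also contains $\vec m$.

*Lemma 3.9*
An isomorphism between countable closed substructures of two models of $\mathit{Th}$ preserves all first-order formulae. The theory $\mathit{Th}$ is complete and decidable.

*Proof*
Passing to elementary extensions, we may assume that the models $\mathcal A,\mathcal B$ are $\aleph_1$-saturated. Let $\pi\colon A\to B$ be the isomorphism. By the back-and-forth argument and symmetry, it suffices to extend $\pi$ to an isomorphism of countable closed substructures which is defined on a given $a\in\mathcal A$.

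Let $D$ be the set of elements outside $A$ that are reachable from $a$ by taking arguments zero or more times. Introduce a variable $z_d$ for each $d\in D$. For $e\in A$, let $z_e$ stand for the parameter $\pi(e)$. Consider the following conditions, for $d\in D$:

(i) $z_d=f(z_{e_1},\dots,z_{e_k})$ if $d=f(e_1,\dots,e_k)$ with $f\in\Sigma$, and $z_d$ is foreign if $d$ is;

(ii) $U_\tau(z_d)$ if $d\in U_\tau$;

(iii) $z_d\ne z_e$ for each $e\in A\cup D$ other than $d$.

A solution in $\mathcal B$ extends $\pi$ to an injection on $A\cup D$ that preserves types. For elements of $A\cup D$, it also preserves and reflects each equation $e=f(\vec e\,)$. Both $A\cup D$ and its image are closed under taking arguments. So the substructures they generate are closed, and arise by freely adding the missing applications of function symbols. Hence they are isomorphic, and by (T2) the isomorphism preserves types.

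By saturation it remains to satisfy finitely many of the conditions. Use the chosen equations of (i) to eliminate the variables on their left-hand sides. This is possible because CET excludes cycles in $\mathcal A$.

Let each remaining variable $z_d$ range over the foreign elements if $d$ is foreign, and otherwise over the set $U_\tau$ given by the type of $d$. These ranges are infinite by (T1) and (T3), since $A$ contains all ground $\Sigma$-terms and $d\notin A$. By (T2), conditions (ii) now hold for the eliminated variables too.

What is left is a finite set of disequations $s\neq t$ between terms with parameters from $B$. Each of them holds in $\mathcal A$ when $z_d$ is read as $d$ and $\pi(e)$ as $e$.

Call an equation *thin* if it has no solution in $\mathcal B$, or if for some variable $z$ it has at most one solution in $z$ for any fixed values of the other variables. We show by induction on terms that an equation $s=t$ which is false in $\mathcal A$ under this reading is thin.

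- If one side is a variable, the other side is not that variable. So the equation is thin by CET.
- If both sides are parameters, they are distinct, and there is no solution.
- Otherwise compare the root symbols, decomposing a parameter if necessary. Its arguments are again parameters, since $B$ is closed. If the roots differ, or the parameter is foreign, there is no solution. If the roots agree, one of the equations between the arguments is false in $\mathcal A$, and the induction hypothesis applies to it.

Now choose $N$ values from the range of each variable, where $N$ exceeds the number of disequations. A thin equation holds for at most a fraction $1/N$ of the resulting valuations. So some valuation satisfies all the disequations. This proves the first claim.

By (T1) and (T2), the ground $\Sigma$-terms form isomorphic closed substructures in any two models. Hence $\mathit{Th}$ is complete. As its axioms can be listed, it is decidable. □

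For an arbitrary program $P$, let $\mathcal M(P)$ be the 2-valued structure consisting of $\mathcal M$, the operations from $\Sigma$, and two relations $p^{\mathbf t},p^{\mathbf f}$ for each predicate $p$. They contain the tuples on which $p$ is true, respectively false, in $I_P$.

*Theorem 3.10 (Decidability, tame programs)*
Given a tame program $P$ and a first-order formula $\varphi(\vec x)$ with equality in the vocabulary of $\mathcal M(P)$, it is decidable

1. whether $\varphi$ holds for all tuples from $\mathcal M$,
2. whether $\varphi$ holds for all tuples of ground terms.

In particular, $comp(P)\models_3F$ is decidable for arbitrary formulae $F$.

*Proof*
Make the core of $P$ flat and form $\mathcal M_h$ for it. The core does not depend on the other clauses. So by Theorem 3.6 the relations $p^{\mathbf t},p^{\mathbf f}$ of its predicates are effectively definable in $\mathcal M_h$.

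The other predicates are not recursive. Their relations are definable by unfolding the completed definitions, because truth and falsity of a formula in Kleene logic are expressible by 2-valued formulae over the relations $p^{\mathbf t},p^{\mathbf f}$. So 1 follows from Lemma 3.9. The last claim follows from 1 and Lemma 2.1.

For 2, add to $P$ the following separated clauses, with new predicates and with $f$ ranging over $\Sigma$:

$$sig(f(\vec X))\leftarrow\qquad\mathit{fin}(X)\leftarrow\neg sig(X)\qquad\mathit{fin}(f(X_1,\dots,X_k))\leftarrow\mathit{fin}(X_1),\dots,\mathit{fin}(X_k).$$

Then $\mathit{fin}^{\mathbf t}$ consists of the elements with a finite unfolding, and these include all ground terms.

Conversely, take a tuple of such elements. The least closed substructure containing it is freely generated by finitely many foreign elements. Map these injectively to constants outside $\Sigma$. This gives an isomorphism onto a closed substructure consisting of ground terms. By Lemma 3.9, the tuple satisfies the same formulae as a tuple of ground terms. So 2 reduces to 1 by restricting $\vec x$ to $\mathit{fin}^{\mathbf t}$. □

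No elementary time bound is possible in Theorem 3.10. The problem is non-elementary already for programs without recursion (Vorobyov and Voronkov 1998).

## 4 Reasoning about Total Correctness

We treat the two declarative properties first, and then termination.

### 4.1 Correctness and completeness

An *approximate specification* is a pair $(specS,specC)$ of Herbrand interpretations of the predicates of the program. A ground atom $A$ is *allowed* if $A\in specS$, and *required* if $A\in specC$. The literal $\neg A$ is allowed if $A\notin specC$, and required if $A\notin specS$. In these terms, Definitions 4.5 and 4.19 of (Drabent and Miłkowska 2005) read as follows.

*Definition 4.1*
A program $P$ is **correct** if, for every query $Q$,

(i) if $comp(P)\models_3Q$, then all the literals of all ground instances of $Q$ are allowed;

(ii) if $comp(P)\models_3\neg Q$, then each ground instance of $Q$ has a literal that is not required.

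It is **complete for a query** $Q$ when

(i) if all the literals of all ground instances of $Q$ are required, then $comp(P)\models_3Q$;

(ii) if each ground instance of $Q$ has a literal that is not allowed, then $comp(P)\models_3\neg Q$.

An algorithm needs finitely presented specifications. We call a specification **tame** if each of $specS$ and $specC$ is given as the set of ground atomic consequences of a tame program, which may use auxiliary predicates. This covers finite unions of products of regular tree languages, such as the usual regular types. It also covers equality and disequality between arguments. The specification need not be inductive or proper.

*Theorem 4.2 (Correctness and completeness)*
Given a tame program $P$ and a tame specification, it is decidable whether $P$ is correct, whether it is complete for a given query, and whether it is complete for all ground queries.

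*Proof*
Rename the predicates of the two programs presenting the specification apart from each other and from $P$. Let $R$ be the union of the three programs. It is tame. For ground literals, the properties "allowed", "required" and "is a consequence of $comp(P)$" are expressed by formulae over $\mathcal M(R)$.

The program $P$ is correct iff every ground literal that is a consequence is allowed. Necessity, and sufficiency for (i), are immediate. For (ii), let $comp(P)\models_3\neg Q$. Then each ground instance of $Q$ contains a literal $L$ false in $I_P$. Its complement is a consequence, hence allowed. So $L$ is not required.

Similarly, $P$ is complete for all ground queries iff every required ground literal is a consequence. Both criteria are decidable by Theorem 3.10(2).

For a given query, the premises in the definition of completeness are decidable by Theorem 3.10(2), and the conclusions by Theorem 3.10(1). □

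In Example 3.7, the algorithm establishes correctness with respect to $(\emptyset,\{a\})$. No inductive Herbrand specification proves this.

### 4.2 Clean termination

We use the SLDNF-trees of Apt and Doets (1994) with the leftmost selection rule, called LDNF-trees. A query **terminates cleanly** if its LDNF-tree, including all subsidiary trees, is finite and has no node in which a non-ground negative literal is selected.

We need two standard facts. First, computed answers are 3-valued consequences of the completion. Second, the tree for a query $R,L$ is obtained from that for $R$ by attaching the tree for $L\eta$ at each success leaf, where $\eta$ is the computed answer substitution. Thus:

($*$) If $R$ terminates cleanly, and so does $L\eta$ for each computed answer substitution $\eta$ for $R$, then $R,L$ terminates cleanly.

Let $P$ be an arbitrary normal program. For each predicate $p$ take a new predicate $p^\uparrow$ of the same arity. Informally, $p^\uparrow(\vec t\,)$ says that the call $p(\vec t\,)$ goes wrong. Take also a new unary predicate $gr$. The program $P^\uparrow$ consists of $P$ and the following clauses.

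- For each $f\in\Sigma$, the clause $gr(f(X_1,\dots,X_k))\leftarrow gr(X_1),\dots,gr(X_k)$.
- For each clause $H\leftarrow L_1,\dots,L_n$ of $P$ and each $i$, where $L_i$ is $A$ or $\neg A$, the clause
 $$H^\uparrow\leftarrow L_1,\dots,L_{i-1},A^\uparrow.$$
- If moreover $L_i$ is $\neg A$, then for each variable $X$ of $A$, the clause
 $$H^\uparrow\leftarrow L_1,\dots,L_{i-1},\neg gr(X).$$

Write $I$ and $I^n$ for $I_{P^\uparrow}$ and $I^n_{P^\uparrow}$. In $I$, the atom $gr(m)$ is true iff $m$ is a ground $\Sigma$-term. Foreign elements will play the role of unbound variables.

*Theorem 4.3 (Termination, arbitrary normal programs)*
An atom $A$ over $\Sigma$, not necessarily ground, terminates cleanly for $P$ iff $comp(P^\uparrow)\models_3\neg A^\uparrow$.

*Proof*
Define

$$b(A)=A^\uparrow,\qquad b(\neg A)=A^\uparrow\vee\bigvee_{X\text{ in }A}\neg gr(X),\qquad bad(L_1,\dots,L_n)=\bigvee_{i=1}^n\big(L_1\wedge\dots\wedge L_{i-1}\wedge b(L_i)\big).$$

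So the completed definition of $p^\uparrow$ is that of $p$ with each body $B$ replaced by $bad(B)$. In Kleene logic, $bad(R_1,R_2)$ is equivalent to $bad(R_1)\vee(R_1\wedge bad(R_2))$. For a substitution $\theta$ over $\Sigma$, the formulae $bad(R)\theta$ and $bad(R\theta)$ have the same value in $I$, by the definition of $gr$.

($\Rightarrow$) We show that if a query $R$ over $\Sigma$ terminates cleanly, then $bad(R)$ is false in $I$ under every valuation. The proof is by induction on the number of nodes of the LDNF-tree. The empty query is trivial.

Let $R$ be $A,R_1$. Then $bad(R)$ is equivalent to $A^\uparrow\vee(A\wedge bad(R_1))$. By the completed definitions, its value under a valuation $\nu$ is the disjunction of the values of

$$bad(B)\vee(B\wedge bad(R_1)),\quad\text{that is, of}\quad bad(B,R_1).$$

The disjunction is over the clauses $H\leftarrow B$, renamed apart, and the extensions of $\nu$ that make $A$ and $H$ equal. By CET, such an extension factors through a most general unifier $\theta$ of $A$ and $H$. The query $(B,R_1)\theta$ is a child of $R$. So each disjunct is false by the induction hypothesis.

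Let $R$ be $\neg A,R_1$. Then $A$ is ground and terminates cleanly, so $b(\neg A)$ is false by the induction hypothesis. If $A$ succeeds, then $\neg A$ is false. Otherwise $R_1$ is the child of $R$, and $bad(R_1)$ is false. In both cases $bad(R)$ is false.

($\Leftarrow$) By Lemma 2.1 there is an $n$ such that $A^\uparrow$ is false in $I^n$ under every valuation. We show by induction on $n$ that every such atom $A$ terminates cleanly. For $n=0$ there is no such atom.

Let $n>0$. The node $A$ has finitely many children. Consider one of them, $B\theta$, obtained from a clause $H\leftarrow B$ with $B=L_1,\dots,L_k$. Then $bad(B)\theta$ is false in $I^{n-1}$ under every valuation. We show by an inner induction on $i$ that $(L_1,\dots,L_i)\theta$ terminates cleanly.

Let $\eta$ be a computed answer substitution for $(L_1,\dots,L_{i-1})\theta$. The corresponding answer is true in $I$ under every valuation, so it is never false in $I^{n-1}$. Hence $b(L_i)\theta\eta$ is false in $I^{n-1}$ under every valuation. By the outer induction hypothesis, the atom of $L_i\theta\eta$ terminates cleanly.

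If $L_i$ is negative, then moreover $gr(X\theta\eta)$ is true under every valuation, for each variable $X$ of $L_i$. Taking a valuation with foreign values, we see that $L_i\theta\eta$ is ground. So in both cases $L_i\theta\eta$ terminates cleanly, and ($*$) completes the inner induction. □

*Theorem 4.4 (Termination, tame programs)*
For a tame program it is decidable whether a given query terminates cleanly, and whether all ground queries over a given finite alphabet do. For separated programs the first problem is in EXPTIME.

*Proof*
A query $Q$ is reduced to an atom by adding a clause $a\leftarrow Q$ with $a$ new.

The clauses derived from a separated clause are separated, since the arguments of the head are unchanged and no new links arise. The clauses for $gr$ are separated too. Dependencies between predicates of $P^\uparrow$ other than $gr$ become dependencies of $P$ when the arrows are erased. So $P^\uparrow$ is tame if $P$ is, and separated if $P$ is. Its size is polynomial. The claims about a given query now follow from Theorems 4.3 and 3.10 and Corollary 3.8.

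For the second problem, let $\Sigma$ contain the given alphabet. Add separated clauses, like those for $gr$, defining a predicate $e$ that is true exactly on the ground terms over this alphabet. By ($*$), it suffices to consider atomic queries. So we check, for each predicate $p$, the sentence

$$\forall\vec x\,\Big(\bigwedge_i e^{\mathbf t}(x_i)\rightarrow (p^\uparrow)^{\mathbf f}(\vec x)\Big).\qquad\Box$$

The same argument handles modes and types. For instance, all queries $p(t,Y)$ with $t$ in a regular set of ground terms terminate cleanly iff $(p^\uparrow)^{\mathbf f}(x,y)$ holds for all $x$ in this set and all $y$.

## 5 On the Limits of Decidability

Call an atom **simple** if no variable occurs in it twice and any two of its variables are siblings. A clause with a simple head is separated, whatever its body. We show that no other head is safe. Let $c$ be a fixed constant.

*Theorem 5.1*
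Let $H$ be an atom that is not simple. Consider the definite programs in which each head is $p(X,Y)$, $p(c)$ or $H$, up to the names of predicates and variables. For such a program $P$ and a ground atom $A$, each of the following is undecidable:

- whether $comp(P)\models_3A$;
- whether $comp(P)\models_3\neg A$;
- whether $A$ terminates cleanly;
- whether $P$ is correct with respect to a tame specification;
- whether $P$ is complete for $A$ with respect to a tame specification.

*Proof*
We simulate a deterministic two-counter machine started with both counters zero. Its halting is undecidable (Minsky 1967).

A number $n$ is represented by $C^n[c]$, where $C$ is a context chosen below. A configuration is an atom $m_i(U,V)$, where $i$ is the current instruction. We show the clauses for the first counter, the second being symmetric. Incrementing, and the zero branch of a test, are given by

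$$m_i(U,V)\leftarrow m_j(C[U],V)\qquad m_i(U,V)\leftarrow zero(U),\,m_j(U,V)\qquad zero(c)\leftarrow$$

The halting instruction is a fact $m_i(U,V)\leftarrow$. It remains to implement the other branch of a test, which decrements $U$ and jumps to an instruction $k$. For each test we use a copy of $H$ with a new predicate symbol.

*Case 1: a variable $X$ occurs twice in $H$.* Let $C$ be $s(\cdot)$ for a unary symbol $s$. Obtain $E(U,W)$ from $H$ by replacing one occurrence of $X$ by $W$, the other occurrences by $U$, and all the other variables by $c$. This atom unifies with $H$ iff its two arguments unify. We use the clauses

$$H\leftarrow\qquad\qquad m_i(U,V)\leftarrow E(U,C[W]),\ m_k(W,V).$$

*Case 2: no variable is repeated, and $X,Y$ are variables of $H$ that are not siblings.* We may assume that the subterm $t$ of which $X$ is an argument does not contain $Y$. Otherwise $Y$ lies strictly deeper in it, and we exchange the roles of $X$ and $Y$. In particular, $t$ is not the whole atom.

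Obtain $C$ from $t$ by replacing $X$ by the hole and the other variables by $c$. Obtain $E(U,V)$ from $H$ by replacing $t$ by $U$, $Y$ by $V$, and the other variables by $c$. We use the clauses

$$H\leftarrow m_k(X,Y)\qquad\qquad m_i(U,V)\leftarrow E(U,V).$$

In both cases the branch fails for $U=c$, and leads from $m_i(C[U'],V)$ to $m_k(U',V)$. So, apart from finite failed branches, the tree for $A=m_0(c,c)$ follows the run of the machine. Hence the machine halts iff $A$ is a consequence, and also iff $A$ terminates.

The machine halts iff $P$ is complete for $A$ with respect to the specification that requires $A$ and allows every atom. It does not halt iff $P$ is correct with respect to the specification that requires no atom and allows all atoms but $A$. Both specifications are tame.

Finally, delete the halting fact. If the machine halts, $A$ fails finitely, so $\neg A$ is a consequence. Otherwise consider the configurations of the run, together with the intermediate atoms $E(U,V)$ of Case 2. Each of them heads a clause instance whose body consists of true atoms and the next such atom. By induction on $n$, none of them is false in $I^n_P$. So $\neg A$ is not a consequence. □

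*Corollary 5.2 (Dichotomy)*
Let $\mathcal H$ be a set of atoms that contains $p(X,Y)$ and $p(c)$ and is closed under renaming of predicates and variables. For normal programs with all heads in $\mathcal H$, each problem of Theorem 5.1 is decidable iff all the atoms of $\mathcal H$ are simple.

*Proof*
If all the atoms are simple, the programs are separated, and Theorems 3.10, 4.2 and 4.4 apply. Otherwise Theorem 5.1 applies. □

The choice of the 3-valued semantics is essential too.

*Proposition 5.3*
For separated programs $P$ and propositional atoms $a$, it is undecidable whether $comp(P)\models a$ in 2-valued logic.

*Proof*
Given domino tiles $1,\dots,n$, take the clauses

$$\begin{aligned}&t_i(X,Y)\leftarrow t_i(X,Y)&&\text{for each } i,\\&a\leftarrow\neg t_1(X,Y),\dots,\neg t_n(X,Y),\\&a\leftarrow t_i(X,Y),\,t_j(s(X),Y)&&\text{if } j \text{ may not be placed to the right of } i,\\&a\leftarrow t_i(X,Y),\,t_j(X,s(Y))&&\text{if } j\text{ may not be placed above } i.\end{aligned}$$

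The completion does not constrain the predicates $t_i$. A model in which $a$ is false yields a tiling of the quadrant: place at $(k,l)$ any tile that holds of $(s^k(c),s^l(c))$.

Conversely, a tiling yields such a Herbrand model. Assign to a pair of terms the tile at $(k,l)$, where $k$ and $l$ count their leading symbols $s$. So $comp(P)\models a$ iff there is no tiling, and this is undecidable (Berger 1966). □

## 6 Related Work

The notions of correctness, completeness and approximate specification are those of Drabent and Miłkowska (2005). Drabent (2025) develops their methods further and applies them to program construction. These methods apply to all normal programs, but they give sufficient conditions. Our procedures are exact and automatic, but they apply to a restricted class.

Definite programs with regular least models have been studied as uniform programs (Frühwirth et al. 1991), as monadic shallow linear clauses (Weidenbach 1999), and as the class $\mathcal H_1$ (Nielson et al. 2002; Goubault-Larrecq 2005). Our separation condition is that of $\mathcal H_1$, applied to literals. Lemma 3.4 follows the known normalizations, and the counter machine simulations of Section 5 are of a kind familiar in that area.

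Closest to Section 3.2 are two papers on infinite trees. Podelski et al. (1999) characterize finite failure of definite programs by greatest models over infinite trees, and base a set-based analysis on this. Charatonik et al. (1998) show that uniform Horn programs with nested least and greatest fixpoints define regular sets, with EXPTIME-complete emptiness. The use of infinite trees for failure comes from this work.

Recursion through negation differs from these settings in that it places universal quantification over local variables inside the fixpoint. The two sets $\mathit{Fin}$ and $\mathit{Inf}$ deal with this. Those papers do not treat first-order queries with equality, or the termination of LDNF-resolution.

Decidability of CET, and hence of the case without recursion, is classical (Kunen 1987; Maher 1988). Comon and Delor (1994) decide equational formulae with regular membership constraints over finite terms. Lemma 3.9 is a counterpart of their result for an algebra that also contains non-well-founded elements, where distinct elements may have the same unfolding.

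Haykazyan (2015) decides the 2-valued completion of monadic programs by a non-elementary reduction to Rabin's theorem. Monadic programs are separated, so for the 3-valued semantics they are covered by Corollary 3.8. His question about the complexity of the 2-valued case is not answered here. Proposition 5.3 shows that his decidability result does not extend to separated programs. Decidable classes with function symbols are also known for the stable model semantics (Bonatti 2004; Eiter and Šimkus 2010). That semantics does not describe finite failure.

Apt and Pedreschi (1993) characterize left termination of non-floundering programs by acceptability. Marchiori (1996) avoids the floundering proviso by using constructive negation. The idea of describing termination by additional predicates, with a groundness condition on negative literals, is due to Stärk (1998). Theorem 4.3 is a version of this idea. We need it in the form of an exact criterion which is itself a normal program with unchanged head arguments, because this is what preserves tameness.

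## 7 Conclusions

For tame programs, correctness, completeness and clean termination can all be decided, without an inductive specification or a level mapping from the user. All three reduce to one structure, the least 3-valued model over a saturated algebra. This structure has a finite description and a decidable first-order theory. The result holds in the presence of recursion through negation, floundering and non-termination. Among the classes defined by the shape of heads, it cannot be improved.

Three things are left open. We decide completeness for each query and for all ground queries, but not for all non-ground queries at once. We do not know the exact complexity of Theorem 4.2 for separated programs and specifications. Finally, a decidable class containing programs like APPEND would have to restrict clause bodies as well as heads. Theorem 4.3 holds for all normal programs, so it can be used for any such class that is closed under the transformation.
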